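\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\buchi}{B\"uchi\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LB}{\mathsf{B}}
\newcommand{\LC}{\mathsf{C}}
\newcommand{\zug}[1]{\langle #1 \rangle}

\title{Short Proofs for Semantically-Deterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{semantically deterministic} (SD) automaton, the successors of a state on a given letter all recognize one language. Abu Radi and Kupferman proved that SD \buchi and co-\buchi automata can be exponentially smaller than history-deterministic ones, need exponentially many states for complementation, and have PSPACE-complete decision problems, whereas SD weak automata can be determinized without adding states.

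We give a simpler proof of this classification. Its core is a short argument showing that a history-deterministic automaton for a natural encoding of a language $R$ of finite words needs a state for each nontrivial residual of $R$. The exponential gaps then follow from textbook examples, with better constants and over three letters. The proof uses neither the structure theory of history-deterministic automata nor an encoding of Turing machines.
\end{abstract}

\section{Introduction}

Nondeterminism makes automata small, but several applications of automata on infinite words, synthesis among them, cannot accommodate arbitrary guesses. This has led to the study of restricted forms of nondeterminism. An automaton is \emph{history deterministic} (HD) if its choices can be made online without losing any word of its language \cite{HP06}. It is \emph{semantically deterministic} (SD) if the options in each choice recognize the same language \cite{KS15,AKL25}. Removing transitions turns an HD automaton into an SD one, and on finite words neither restriction saves states over determinism.

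Abu Radi and Kupferman \cite{AK23} determined what happens on infinite words. We collect their main results in one statement, with the constants obtained here.

\begin{theorem}\label{main}
The following hold for both state-based and transition-based acceptance.
\begin{enumerate}
\item For every $n\geq 1$, some SD \buchi automaton with at most $2n+3$ states has no equivalent deterministic or HD \buchi automaton with fewer than $2^n$ states. The same holds for co-\buchi automata.
\item For every $n\geq 1$, some SD \buchi automaton with at most $2n+3$ states has no complementing SD co-\buchi automaton with fewer than $2^n-1$ states. The same holds with the two conditions exchanged.
\item Universality, containment, and minimization are PSPACE-complete for SD \buchi and for SD co-\buchi automata. Minimization remains so when the input automaton is deterministic.
\item An SD weak automaton can be turned, in polynomial time, into an equivalent deterministic weak automaton on a subset of its states. Complementation and the problems in Item~3 take polynomial time for SD weak automata.
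\end{enumerate}
\end{theorem}

Item~1 appears in \cite{AK23} with $3n+3$ states and an alphabet that grows with $n$; our alphabet has three letters. Determinization constructions with $2^{O(n)}$ states can be found in \cite{AKL25,MH84}.

The proofs in \cite{AK23} encode a language $R$ of finite words by a language of infinite words, and decode an automaton for $R$ from an automaton for the encoding. We keep this framework and replace its four long arguments, as shown in Table~\ref{t1}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|p{2.3cm}||p{4.4cm}|p{3.9cm}|}
\hline
Step & In \cite{AK23} (arXiv numbering) & Here \\ \hline\hline
\buchi decoding & An infinite sequence of state sets and a three-case analysis (Theorem 3.2) & One explicit set, tested on one periodic word (Theorem~\ref{bdec}) \\ \hline
\buchi succinctness & Two infinite runs of the strategy, spliced inside a second infinite construction (Theorem 3.3) & Each residual is the language of a state (Theorem~\ref{bdec}) \\ \hline
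Co-\buchi succinctness & Safe determinism \cite{KS15,AK22}, a breakpoint automaton, and a descent argument (Theorem 4.3) & The same argument (Theorem~\ref{cdec}) \\ \hline
\buchi universality & An encoding of restarting Turing machines (Theorem 3.6) & A reduction from finite words that doubles the states (Theorem~\ref{buni}) \\ \hline
\end{tabular}
\caption{The arguments that are replaced.}\label{t1}
\end{table}

Three observations account for the savings. First, the \buchi decoding in \cite{AK23} needs a ``good set'' of states, whose existence is proved by contradiction. It turns out that the set of all the states called ``hopeful'' there will do. Second, if the given automaton is HD, then every residual of $R$ is recognized by a single state of the decoded automaton. Otherwise, an adversary could wait for the strategy to choose a state, continue with a word that this state misses, and repeat forever. This iterates the familiar reason why HD automata on finite words can be pruned to deterministic ones \cite{KSV06}. Third, the obstacle to transferring the hardness of universality to \buchi automata, namely words with finitely many separators, can be removed with the ruler sequence, whose prefixes include the Zimin words \cite{Zim84}.

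The encodings, the form of the decoded automata, the first half of Theorem~\ref{cdec}, and the languages $R_n$, which served there for complementation, come from \cite{AK23}. So do the deductions about minimization and the determinization of weak automata, for which we only shorten the presentation. All are proved below. The external results we use are classical: the complexity of universality, intersection emptiness, and containment \cite{MS72,Koz77,SVW87}, and the minimization of deterministic weak automata \cite{Lod01}. Items~1 and~2 use none of them.

Apart from \cite{AK23}, the closest work we know is by Schewe and Tang \cite{ST23}. For a particular language, they transfer a lower bound from finite words to deterministic \buchi automata by a marking algorithm. The quadratic determinization of \cite{KS15} then gives a bound of $\Omega(2^{n/2}/\sqrt{n})$ for HD \buchi automata. In general, a deterministic lower bound does not carry over unchanged, as HD \buchi automata can be strictly smaller than deterministic ones \cite{CPT26}. For the co-\buchi condition, L\"oding and Walukiewicz \cite{LW25} also avoid assuming safe determinism, when proving the minimality of their congruence-based HD automata.

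\section{Preliminaries}

\subsection{Languages and Automata}

For a language $L$ and a finite word $x$, the \emph{residual} $x^{-1}L$ is $\{y: xy\in L\}$. A residual of $R\subseteq\Sigma^*$ is \emph{nontrivial} if it is neither $\emptyset$ nor $\Sigma^*$. We write $\overline{R}=\Sigma^*\setminus R$. A language $L$ of infinite words is \emph{prefix independent} if all its residuals equal $L$.

An \emph{automaton} $\A=\zug{\Sigma,Q,Q_0,\delta,\alpha}$ has a nonempty set $Q_0$ of initial states and is total: each set $\delta(q,\sigma)\subseteq Q$ is nonempty. Its size is $|\A|=|Q|$. A \emph{path} is a sequence of consecutive transitions, a \emph{cycle} is a nonempty path that ends where it starts, and a \emph{run} is a path from $Q_0$. We write $\delta(S,x)$ for the set of states reached from $S$ on $x$, and $\A^q$ for $\A$ with $q$ as its only initial state.

On finite words, a run accepts if it ends in the set of accepting states. On infinite words, $\alpha$ is a set of states or a set of transitions. A run accepts if it meets $\alpha$ infinitely often (\emph{\buchi}) or finitely often (\emph{co-\buchi}). The language $L(\A)$ consists of the words that have an accepting run. In all cases,
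\begin{equation}\label{res}
q\in\delta(Q_0,x)\quad\text{implies}\quad L(\A^q)\subseteq x^{-1}L(\A).
\end{equation}
A state-based \buchi automaton is \emph{weak} if $\alpha$ is a union of strongly connected components (SCCs). Marking the transitions inside these SCCs instead gives the same model. We write NFW, NBW, NCW, and NWW for finite-word, \buchi, co-\buchi, and weak automata. The letter D replaces N for deterministic automata, and a prefix t indicates transition-based acceptance.

A \emph{fooling set} for $R$ \cite{Bir92} is a family of pairs $(u_i,v_i)$ with $u_iv_i\in R$ such that, for $i\neq j$, at least one of $u_iv_j$ and $u_jv_i$ is outside $R$. In an NFW for $R$, accepting runs on the words $u_iv_i$ are in pairwise different states after the prefixes $u_i$. So a fooling set of size $k$ forces $k$ states with a nonempty language.

Fix a letter $\$\notin\Sigma$. Cutting a word over $\Sigma\cup\{\$\}$ after each $\$$ splits it into \emph{blocks} $x\$$, with $x\in\Sigma^*$, and possibly a $\$$-free tail. Given $R\subseteq\Sigma^*$, the block $x\$$ is \emph{good} if $x\in R$ and \emph{bad} otherwise. Let
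\begin{align*}
\LB(R)&=\{w\in(\Sigma\cup\{\$\})^\omega : w\text{ has infinitely many good blocks}\},\\
\LC(R)&=\{w\in(\Sigma\cup\{\$\})^\omega : w\text{ has finitely many bad blocks}\}.
\end{align*}
These are the languages $\infty(\$\cdot R\cdot\$)$ and ${\bowtie_{\$}}(R)$ of \cite{AK23}. Both are prefix independent, and $\LB(R)$ is the complement of $\LC(\overline{R})$.

\subsection{SD and HD Automata}\label{sdhd}

States $q$ and $s$ are \emph{equivalent} if $L(\A^q)=L(\A^s)$. The automaton $\A$ is \emph{SD} if $Q_0$, as well as each set $\delta(q,\sigma)$, consists of equivalent states. Since the languages of the states in $\delta(q,\sigma)$ have union $\sigma^{-1}L(\A^q)$, each of them then equals this residual. By induction on $x$, the inclusion in (\ref{res}) is an equality for SD automata.

A \emph{strategy} is a function $f$ from finite words to states with $f(\epsilon)\in Q_0$ and $f(u\sigma)\in\delta(f(u),\sigma)$. It traces a run on every word. The automaton is \emph{HD} if it has a strategy whose run accepts on every word in $L(\A)$. Deterministic automata are both SD and HD.

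\begin{proposition}\label{trim}
Let $\A$ be an SD or HD automaton for a prefix-independent language $L$. By deleting states, we may assume that every state recognizes $L$ and, in the HD case, that the strategy is onto.
\end{proposition}

\begin{proof}
In the SD case, delete the unreachable states and use the equality in (\ref{res}). In the HD case, delete the states outside the image of the strategy $f$. The state $f(u)$ accepts every $w\in L$, as the run of $f$ on $uw\in L$ accepts. By (\ref{res}), it accepts nothing else.
\end{proof}

We regard a state-based automaton as a transition-based one by marking the transitions that leave $\alpha$. Hence lower bounds on size need only be proved for transition-based automata. Conversely, a bit recording whether the last transition was in $\alpha$ makes acceptance state-based. Both copies of a state keep its language, so this translation preserves semantic determinism.

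\section{Semantically Deterministic \buchi Automata}

We first translate an NFW for $R$ to an automaton for $\LB(R)$, and then translate back.

\begin{theorem}\label{benc}
From an NFW $\N$ for $R$ one can construct, in polynomial time, an SD-tNBW of size $|\N|$ and an SD-NBW of size $|\N|+1$ for $\LB(R)$. Both are deterministic if $\N$ is.
\end{theorem}

\begin{proof}
Let $\N=\zug{\Sigma,Q,Q_0,\delta,F}$. Add $\$$-transitions from every state to every state of $Q_0$, and let $\alpha$ consist of those that leave $F$. After the first $\$$, a path chooses a run of $\N$ on $x$ for each block $x\$$, independently of its other choices. It meets $\alpha$ in this block iff the chosen run accepts. Thus every state recognizes $\LB(R)$, and the automaton is SD.

For state-based acceptance, first add to $\N$ a state $s$ that recognizes $R$: put $\delta(s,\sigma)=\delta(Q_0,\sigma)$, and $s\in F$ iff $\epsilon\in R$. Apply the construction, redirect the $\alpha$-transitions to $s$, and take $\{s\}$ as the acceptance condition. Some blocks are now read from $s$ rather than from $Q_0$, which does not affect the argument.
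\end{proof}

\begin{theorem}\label{bdec}
Let $\A$ be an SD-tNBW or an HD-tNBW for $\LB(R)$. Then $R$ has an NFW of size at most $|\A|+1$. If $\A$ is HD, then $R$ has at most $|\A|$ nontrivial residuals.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{trim}, and let $Q$ be the remaining states. Let $H$ be the set of \emph{hopeful} states: those from which no path on a sequence of bad blocks meets $\alpha$. If $H$ were empty, we could chain paths that meet $\alpha$ into an accepting run on a word with only bad blocks. So $H\neq\emptyset$.

Say that a finite path \emph{escapes} if it meets $\alpha$ or ends outside $H$. Then, for $x\in\Sigma^*$,
\begin{equation}\label{bkey}
x\in R\quad\text{iff}\quad\text{some path from $H$ on $x\$$ escapes.}
\end{equation}
Indeed, by the definition of $H$, no path from $H$ on a bad block escapes. Conversely, if no path from $H$ on $x\$$ escapes, then all paths from $H$ on $(x\$)^\omega$ avoid $\alpha$. The states of $H$ recognize $\LB(R)$, so $x\notin R$.

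Let $\N$ be the NFW with states $Q\cup\{\top\}$ and initial set $H$, where $\top$ is an accepting sink. It has the $\Sigma$-transitions of $\A$, with those in $\alpha$ redirected to $\top$. A state of $Q$ is accepting if one of its $\$$-transitions escapes. As $\A$ is total, a state $p\in Q$ accepts $y$ in $\N$ iff some path of $\A$ from $p$ on $y\$$ escapes. By (\ref{bkey}), $L(\N)=R$.

Now let $\A$ be HD with strategy $f$. It suffices to show that every residual $x^{-1}R$ is recognized by a state of $\N$. Suppose that $x^{-1}R$ is not. By (\ref{res}), each state $p$ that $\N$ reaches on $x$ rejects some $y_p\in x^{-1}R$. In particular, $\N$ does not reach $\top$ on $x$, so all paths of $\A$ from $H$ on $x$ avoid $\alpha$.

Take $u$ with $f(u)\in H$, and let $p=f(ux)$. Then $\N$ reaches $p$ on $x$, and no path from $p$ on $y_p\$$ escapes. Thus, after $u$, the strategy reads the good block $xy_p\$$ without meeting $\alpha$, and is again in $H$. Repeating this forever yields a word in $\LB(R)$ on which the run of $f$ rejects, a contradiction.
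\end{proof}

\subsection{Succinctness and Complementation}\label{bsize}

One family gives all the lower bounds on size. Let $R_n\subseteq\{0,1\}^*$ consist of the words in which two letters at distance $n$ differ. It has an NFW with $2n+2$ states. A looping initial state guesses the first of the two letters, and enters one of two chains of $n$ states according to its value. The end of the chain moves to an accepting sink on the opposite value, and to the initial state on the same value. For $u,v\in\{0,1\}^n$,
\[
uv\in R_n\quad\text{iff}\quad u\neq v.
\]
Hence the $2^n$ residuals $u^{-1}R_n$ are distinct and nontrivial, and the $2^n$ pairs $(u,u)$ form a fooling set for $\overline{R_n}$.

\begin{theorem}\label{bsucc}
The language $\LB(R_n)$ has an SD-tNBW of size $2n+2$ and an SD-NBW of size $2n+3$. Every HD-tNBW for it has at least $2^n$ states, and every tNCW for its complement has at least $2^n-1$ states.
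\end{theorem}

\begin{proof}
Theorem~\ref{benc} gives the SD automata, and Theorem~\ref{bdec} gives the HD bound. The complement is $\LC(\overline{R_n})$. Theorem~\ref{cdec}, whose proof is independent of this section, turns a tNCW for it into an NFW for $\overline{R_n}$ with at most one more state. This NFW needs $2^n$ states.
\end{proof}

\begin{remark}
{\rm For succinctness alone, the classical language $(0+1)^*1(0+1)^{n-1}$, also used in \cite{ST23}, does better. It has $2^n$ nontrivial residuals. Its usual NFW has $n+1$ states, and becomes total when the last state returns to the first. This gives a gap of $n+1$ versus $2^n$ for transition-based automata, both here and in Theorem~\ref{csucc}.}
\end{remark}

\subsection{Decision Problems}\label{bdp}

The \emph{minimization} problem asks, given an SD automaton $\A$ and $k\geq 1$, whether some equivalent SD automaton of the same type has at most $k$ states. In \emph{D-to-SD minimization}, $\A$ is deterministic. The alphabet is part of the input.

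Containment of NBWs is in PSPACE \cite{SVW87}, and the other types translate to NBWs in polynomial time. This gives the upper bounds for containment and universality, for both \buchi and co-\buchi automata. For minimization, enumerate the automata with at most $\min(k,|\A|)$ states, and check equivalence and semantic determinism by containment tests.

For hardness we use two facts about finite words. First, universality of NFWs is PSPACE-hard \cite{MS72}. We may assume that the NFW accepts $\epsilon$, since otherwise the answer is immediate. The second fact is the theorem of Jiang and Ravikumar \cite{JR93}, in the following form. Exact sizes depend on conventions about sinks and initial states, so Appendix~\ref{app} proves it for ours.

\begin{proposition}\label{jr}
Given $k$ and a DFW for $R\subseteq\Sigma^*$, deciding whether $R$ has an NFW of size at most $k$ is PSPACE-hard, even if $R\neq\emptyset$ and some letter $\bot\in\Sigma$ occurs in no word of $R$.
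\end{proposition}

We start with universality. The language $\LB(R)$ misses all words with finitely many $\$$'s. We add states that accept these words, but cannot make use of suitably annotated blocks of exponential length.

\begin{theorem}\label{buni}
Universality, containment, and minimization are PSPACE-hard for SD-tNBWs and SD-NBWs.
\end{theorem}

\begin{proof}
Let $\N$ be an NFW over $\Sigma$ with $n$ states that accepts $\epsilon$. Pass to the alphabet $\Sigma\times\{0,\ldots,n-1\}$, where the second component, the \emph{level}, is ignored by $\N$. Add states $c_0,\ldots,c_{n-1}$, neither initial nor accepting. On a letter of level $i$, every state, old or new, may move to $c_i$, and each $c_j$ with $j>i$ may stay in place. The language of the NFW does not change. Apply the transition-based construction of Theorem~\ref{benc}, and add to $\alpha$ the loops of each $c_i$ on letters of level $i$. Call the result $\A$.

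Every state accepts every word with finitely many $\$$'s: if $i$ is the highest level that occurs infinitely often, a path can eventually enter $c_i$ and stay there. On any other word, the first $\$$ leads exactly to $Q_0$, whatever the starting state. So all states are equivalent, and $\A$ is SD.

If $\N$ is universal, then all blocks are good and $\A$ is universal. Otherwise, by the subset construction, $\N$ rejects a word $x$ with $|x|<2^n$. Obtain $x'$ by giving the $t$-th letter of $x$ the level $\max\{i: 2^i\text{ divides }t\}$. If positions $t<t'$ both have level $i$, then position $t+2^i$ lies between them and has a higher level. Taking an $\alpha$-loop at $c_i$, however, requires two letters of level $i$ in one block with only lower levels between them. So no run on $(x'\$)^\omega$ takes an $\alpha$-loop. As all its blocks are bad, $\A$ rejects this word.

This proves hardness of universality, and hence of containment. For minimization, note that $\A$ accepts $\sigma^\omega$ for every letter $\sigma$, including $\$$, since $\epsilon\in L(\N)$. A one-state automaton with this property is universal. Thus $\A$ is universal iff it has an equivalent SD automaton of size~1. The translation in Section~\ref{sdhd} gives the state-based case.
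\end{proof}

\begin{theorem}\label{bmin}
D-to-SD minimization is PSPACE-hard for \buchi automata, with either kind of acceptance.
\end{theorem}

\begin{proof}
Let $R$ be as in Proposition~\ref{jr}, and let $m$ be the least size of an NFW for $R$. Theorem~\ref{benc} turns the given DFW into a tDBW or a DBW for $\LB(R)$. It also gives an SD-tNBW of size $m$ and an SD-NBW of size $m+1$, so it suffices to show that these sizes are optimal.

Let $\A$ be an SD \buchi automaton for $\LB(R)$, and let $\N$ be the NFW from Theorem~\ref{bdec}. The sink $\top$ is unreachable, as otherwise $\N$ would accept a word containing $\bot$. Hence $m\leq|\A|$. If $\A$ is state-based, then it has a reachable $\alpha$-state, since $\LB(R)\neq\emptyset$. In $\N$, this state leads to $\top$, so it is unreachable too. Hence $m\leq|\A|-1$.
\end{proof}

\section{Semantically Deterministic co-\buchi Automata}

We follow the same plan, with $\LC(R)$ in place of $\LB(R)$.

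\begin{theorem}\label{cenc}
From an NFW $\N$ for $R$ one can construct, in polynomial time, an SD-tNCW of size $|\N|$ and an SD-NCW of size $|\N|+1$ for $\LC(R)$. Both are deterministic if $\N$ is.
\end{theorem}

\begin{proof}
Proceed as in Theorem~\ref{benc}, with $\alpha$ consisting of the $\$$-transitions that leave $Q\setminus F$. After the first $\$$, a path can avoid $\alpha$ in exactly the good blocks. So every state recognizes $\LC(R)$.
\end{proof}

\begin{theorem}\label{cdec}
Let $R\neq\emptyset$, and let $\A$ be a tNCW for $\LC(R)$. Then $R$ has an NFW of size at most $|\A|+1$. If $\A$ is HD, then $R$ has at most $|\A|$ nontrivial residuals.
\end{theorem}

\begin{proof}
Delete the unreachable states. Call a transition \emph{safe} if it lies on a cycle that avoids $\alpha$, and call a path safe if all its transitions are. An accepting run eventually takes only safe transitions. Also, every finite safe path extends to a cycle that avoids $\alpha$, since one can return from the target of each of its transitions to the source while avoiding $\alpha$. Then, for $x\in\Sigma^*$,
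\begin{equation}\label{ckey}
x\in R\quad\text{iff}\quad\text{some safe path reads $\$x\$$.}
\end{equation}
Indeed, if $x\in R$, then an accepting run on $(x\$)^\omega$ contains such a path. Conversely, extend such a path to a cycle that avoids $\alpha$. Reaching this cycle and repeating it accepts a word with infinitely many blocks $x\$$, so $x\in R$.

Let $\N$ have the states and the $\Sigma$-transitions of $\A$, with the unsafe transitions redirected to a new rejecting sink. Its initial states are the targets of the safe $\$$-transitions, and its accepting states are their sources. A state $p$ of $\A$ accepts $y$ in $\N$ iff some safe path from $p$ reads $y\$$. By (\ref{ckey}), $L(\N)=R$.

Now let $\A$ be HD with strategy $f$, and suppose that a residual $x^{-1}R\neq\emptyset$ is recognized by no state of $\N$. Given a word $u$, we find $y\in x^{-1}R$ such that the path of $f$ on $\$xy\$$ after $u$ is unsafe. If it is already unsafe on $\$x$, any $y\in x^{-1}R$ will do. Otherwise, $\N$ reaches $p=f(u\$x)$ on $x$, and by (\ref{res}) we can take $y\in x^{-1}R\setminus L(\N^p)$.

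Start with $u=\epsilon$, and repeatedly replace $u$ by $u\$xy$. The resulting word $\$xy_1\$xy_2\cdots$ is in $\LC(R)$, yet $f$ takes infinitely many unsafe transitions on it, a contradiction. So every nontrivial residual is recognized by a state of $\N$ other than the sink.
\end{proof}

\subsection{Succinctness and Complementation}

We use the languages $R_n$ of Section~\ref{bsize} again.

\begin{theorem}\label{csucc}
The language $\LC(R_n)$ has an SD-tNCW of size $2n+2$ and an SD-NCW of size $2n+3$. Every HD-tNCW for it has at least $2^n$ states, and every SD-tNBW for its complement has at least $2^n-1$ states.
\end{theorem}

\begin{proof}
Theorem~\ref{cenc} gives the SD automata, and Theorem~\ref{cdec} gives the HD bound. The complement is $\LB(\overline{R_n})$, so Theorem~\ref{bdec} and the fooling set for $\overline{R_n}$ give the last bound.
\end{proof}

Theorems~\ref{bsucc} and~\ref{csucc} prove Items~1 and~2 of Theorem~\ref{main}.

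\subsection{Decision Problems}

Together with Section~\ref{bdp}, the next two theorems prove Item~3.

\begin{theorem}\label{cuni}
Universality, containment, and minimization are PSPACE-hard for SD-tNCWs and SD-NCWs.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{cenc} to an NFW for a language $R$ that contains $\epsilon$. The language $\LC(R)$ is universal iff there is no bad block, that is, iff $R=\Sigma^*$. It contains $\sigma^\omega$ for every letter $\sigma$, so it is universal iff it has an SD automaton of size~1.
\end{proof}

\begin{theorem}\label{cmin}
D-to-SD minimization is PSPACE-hard for co-\buchi automata, with either kind of acceptance.
\end{theorem}

\begin{proof}
With $R$ and $m$ as in Theorem~\ref{bmin}, it again suffices to show that the sizes $m$ and $m+1$, now given by Theorem~\ref{cenc}, are optimal. Let $\A$ be a co-\buchi automaton for $\LC(R)$ with all states reachable, and let $\N$ be the NFW from Theorem~\ref{cdec}.

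Since $\A$ accepts $\bot^\omega$, some state $q$ has an outgoing safe $\bot$-transition. If $q$ were reachable in $\N$, some safe path would read both $\$$ and $\bot$. Extending it to a cycle that avoids $\alpha$, we would accept a word with infinitely many bad blocks. So $q$ can be deleted from $\N$, and $m\leq|\A|$.

If $\A$ is state-based, then it has an $\alpha$-state, since it rejects $(\bot\$)^\omega$. No safe transition touches this state, so it differs from $q$ and is also unreachable in $\N$. Hence $m\leq|\A|-1$.
\end{proof}

\section{Semantically Deterministic Weak Automata}

As in \cite{AK23}, we group equivalent states and keep a deepest state from each group. We obtain the groups by repeated merging, and prove both language inclusions at once.

\begin{theorem}\label{weak}
An SD-NWW can be turned, in polynomial time, into an equivalent DWW on a subset of its states.
\end{theorem}

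\begin{proof}
Let $\A=\zug{\Sigma,Q,Q_0,\delta,\alpha}$. Partition $Q$ into $Q_0$ and singletons. As long as $\delta(P,\sigma)$ meets two classes, for some class $P$ and letter $\sigma$, merge these two classes. There are fewer than $|Q|$ merges. Each class always consists of equivalent states: if the states of $P$ recognize $K$, then those of $\delta(P,\sigma)$ recognize $\sigma^{-1}K$.

The final classes are the states of a deterministic automaton $\D$. It starts in the class containing $Q_0$, and moves from $P$ on $\sigma$ to the class containing $\delta(P,\sigma)$. Number the SCCs of $\A$ in topological order, and let $d(q)$ be the number of the SCC of $q$, so $d$ never decreases along a transition. Identify each class with a member that maximizes $d$, and let it be accepting iff this member is in $\alpha$.

If $\D$ moves from $p$ to $p'$ on $\sigma$, then any $q\in\delta(p,\sigma)$ is in the class of $p'$, so $d(p)\leq d(q)\leq d(p')$. Hence $d$ is constant on each SCC of $\D$, and $\D$ is weak.

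Let $p_0,p_1,\ldots$ be the run of $\D$ on a word $w$. From some index $j$ on, it stays in one SCC $C$ of $\A$. Write $w=uv$ with $|u|=j$. A path of $\A$ from $p_j$ on $v$ is, after $i$ letters, at a state $q$ in the class of $p_{j+i}$. Thus $d(p_j)\leq d(q)\leq d(p_{j+i})=d(p_j)$, and the path stays in $C$. Such paths exist, and $\delta(Q_0,u)$ is a nonempty subset of the class of $p_j$. Therefore
\[
w\in L(\D)\iff C\subseteq\alpha\iff v\in L(\A^{p_j})\iff w\in L(\A).\qedhere
\]
\end{proof}

A DWW is complemented by exchanging its accepting and rejecting states, and containment of DWWs is a search for a cycle in their product. A minimal equivalent DWW can be computed in polynomial time \cite{Lod01}, and by Theorem~\ref{weak} no equivalent SD-NWW is smaller. This proves Item~4 and completes the proof of Theorem~\ref{main}.

\appendix
\section{Missing Details}\label{app}

\subsection{Proof of Proposition~\ref{jr}}

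Emptiness of the intersection of a given list of DFWs is PSPACE-hard \cite{Koz77}, and so, by complementation, is universality of their union. Following \cite{JR93}, we reduce from the latter problem and use fresh letters to single out states.

Let $Q$ be the disjoint union of the state sets of the DFWs and of a one-state rejecting DFW $\{z\}$. Let $F\subseteq Q$ be the accepting states. Add a letter $r$ that resets each DFW to its initial state, and call the resulting alphabet $\Gamma$. The union is universal iff
\begin{equation}\label{all}
\text{every word in $\Gamma^*$ is accepted from some state of $Q$.}
\end{equation}
Indeed, a word is accepted by any DFW that accepts its longest $r$-free suffix, and if all the DFWs reject $x$, then no state accepts $rx$.

Add an initial state $s$, a state $g$ that loops on $\Gamma$, and a state $t$, which becomes the only accepting state. Add the following transitions on fresh letters.
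\begin{itemize}
\item For $q\in Q\cup\{g\}$, the letter $a_q$ leads from $s$ to $q$.
\item For $q\in Q$, the letter $b_q$ leads from $q$, $z$, and $g$ to $t$.
\item The letter $\#$ leads from each state of $F\cup\{g\}$ to $t$.
\end{itemize}
All missing transitions, including those on one more letter $\bot$, lead to a new rejecting sink. Let $R$ be the language of this DFW, and let $k=|Q|+3$, one less than its size.

If (\ref{all}) holds, then the language of $g$ is the union of the languages of the states in $Q$. Deleting $g$ and letting $a_g$ lead from $s$ to all of $Q$ gives an NFW for $R$ of size $k$.

Otherwise, let $x$ violate (\ref{all}). The $k$ pairs
\[
(a_q,b_q)\ \text{ for } q\in Q,\qquad (a_g,x\#),\qquad (\epsilon,a_zb_z),\qquad (a_zb_z,\epsilon)
\]
form a fooling set for $R$. Indeed, $a_pb_q\notin R$ for $p\in Q\setminus\{q,z\}$, and $a_qx\#\notin R$ for $q\in Q$. Moreover, in a word of $R$, the letter $a_z$ can only be first and $b_z$ can only be last. So an NFW for $R$ has at least $k$ states with a nonempty language. It also has a state with an empty language, reached on $\bot$, and thus more than $k$ states. \qed

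\end{document}
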